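\documentclass[twoside]{article}\textheight 9in\textwidth 6.5in
\usepackage{amsmath,amssymb,amsthm}\usepackage[linktocpage]{hyperref}
\newtheorem{thr}{Theorem}\newtheorem{lem}{Lemma}\newtheorem*{prp}{Proposition}
\theoremstyle{definition}\newtheorem{dfn}{Definition}\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\KA}{\mathit{KA}}\newcommand{\Km}{\mathit{Km}}\newcommand{\KR}{\mathit{KR}}
\begin{document}
\title{Some Theorems on Monotone Complexity\\ and A Priori Probability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle\tableofcontents\vspace{1pc}

Levin's dissertation \cite{L} relates complexity to the universal measure with a logarithmic error. We show that for monotone complexity the logarithm of the \emph{complexity} is really needed in this relation, while the logarithm of the \emph{length} is not. A short last section finds the best constant in the commutativity of information.

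\subsection*{Definitions and notation}
\addcontentsline{toc}{subsection}{Definitions and notation}

Binary strings are viewed as nodes of a tree with root $\Lambda$, and $\ell(x)$ is the length of $x$. We say that $y$ is \emph{below} $x$, and $x$ is \emph{above} $y$, if $x$ is a prefix of $y$; equality is allowed. The set $\Gamma_p$ of infinite sequences beginning with $p$ has measure $2^{-\ell(p)}$. Logarithms are binary, and $O$-terms include an additive constant. Plain and prefix complexity are written $C$ and $K$.

A \emph{semimeasure} is a function $a\ge0$ on strings with $a(\Lambda)\le1$ and $a(x)\ge a(x0)+a(x1)$. Among those enumerable from below there is one, $R$, that is largest up to a constant factor \cite[Theorem 10]{L}. We put $\KA(x)=\lceil-\log R(x)\rceil$.

A \emph{monotone machine} is an enumerable set of pairs $(p,x)$ in which comparable programs $p$ have comparable outputs $x$. The \emph{monotone complexity} $\Km(x)$ is the least length of a program with an output below $x$, for an optimal machine \cite{L73}.

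\section{Introduction}

\subsection{Complexity and the universal measure}

Theorem 11 of \cite{L} says that $\KA$ differs from the decision complexity $\KR$ by at most $2\log\KR+O(1)$. For $\KR$ a logarithmic term is known to be unavoidable \cite[Chapter 6]{SUV}. The same proof bounds $\Km-\KA$ by $O(\log\KA)$, and for $\Km$ the true size of the error has remained open. The best upper bounds known to us are
\begin{equation}\label{known}
 -O(1)\le\Km(x)-\KA(x)\le\min\{K(\KA(x)),\,K(\ell(x))\}+O(1);
\end{equation}
see \cite{G83} and \cite[Chapter 5]{SUV}.

G\'acs \cite{G83} proved that the difference is unbounded, and that over an infinite alphabet the bound $K(\ell(x))$ is exact. For binary strings Day \cite{D} proved that the difference exceeds $c\log\log\ell(x)$ infinitely often, for every $c<1$. The exposition in \cite{SUV} gives $\log\log\ell(x)-O(\log\log\log\ell(x))$. So in terms of either complexity or length, the difference was known only to lie between a double logarithm and a logarithm.

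\subsection{Results}

The two ways of measuring the error turn out to give different answers.

\begin{thr}\label{lower}
Let $f$ be a computable non-decreasing function with positive integer values and $\sum_s2^{-f(s)}/f(s)=\infty$. Then $\Km(x)-\KA(x)-f(\KA(x))$ is not bounded from above. In particular, for infinitely many $x$,
\[\Km(x)>\KA(x)+\log\KA(x)+\log\log\log\KA(x).\]
\end{thr}

By \eqref{known}, $\Km\le\KA+\log\KA+O(\log\log\KA)$ always holds. Thus the logarithmic error term is necessary, and its best coefficient is exactly $1$.

\begin{thr}\label{upper}
For all binary strings $x$ of length at most $n$,
\[\Km(x)\le\KA(x)+O\bigl(\sqrt{\log n\,\log\log n}\bigr).\]
\end{thr}

So the bound $K(\ell(x))$, exact for an infinite alphabet, is not even of the right order for binary strings.

Two questions are left open. We do not find the exact order in terms of length: it lies between Day's $\log\log n$ and the bound of Theorem~\ref{upper}. Also, \eqref{known} permits every computable $f$ with $\sum2^{-f(s)}<\infty$, and we do not decide the functions between this condition and that of Theorem~\ref{lower}.

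\subsection{Sources of the methods}

Both proofs use the storage allocation game of G\'acs. As in \cite{G83,D,SUV}, the lower bound is a recursion that gains a little space at each level. The new element is a binary search along a path, which lets successive recursive calls use the same interval sizes. The upper bound borrows the dyadic time windows of Bentley and Saxe \cite{BS80}, a stopping rule of Calder\'on--Zygmund type, and the entropy increment familiar from regularity lemmas. Nested reservations, with a loss of similar shape, also occur in on-line sorting \cite{AABK}.

\section{Measures without Short Programs}

This section proves Theorem~\ref{lower}. We enumerate a semimeasure while watching the optimal monotone machine.

\subsection{The comb}

\begin{lem}\label{comb}
Let non-negative integers $s_0,\dots,s_m$ and $g_0,\dots,g_{m-1}$ satisfy
\[2^{s_0}<\sum_{k<m}2^{-g_k-2}\le2^{s_0+1},\qquad s_{k+1}-s_k\ge g_k+s_0+4.\]
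From them one can effectively enumerate a semimeasure $a$ with $a(\Lambda)\le2^{-s_0}$ such that, for some $x$ and some $k<m$,
\[a(x)\ge2^{-s_k-1},\qquad\Km(x)>s_k+1+g_k.\]
\end{lem}

\begin{proof}
Let $U(z)$ be the union of $\Gamma_p$ over the pairs $(p,x)$ enumerated so far with $x$ below $z$. These sets only grow, and they are disjoint for incomparable $z$. We make demands of the form $a(x)\ge2^{-s}$, and $a$ is the least semimeasure meeting them.

Put $\gamma_k=\sum_{k\le i<m}2^{-g_i-2}$. We define procedures $\Pi_k(z)$ with two properties. The demands of $\Pi_k(z)$ lie below $z$ and force at most $2^{-s_k}$ at $z$. If $\Pi_k(z)$ terminates, then $U(z)$ has measure at least $\gamma_k2^{-s_k}$.

The procedure $\Pi_m$ does nothing. For $k<m$ put
\[N=2^{s_{k+1}-s_k},\qquad\varepsilon=2^{-s_k-1-g_k},\qquad F=\gamma_{k+1}2^{-s_{k+1}}.\]
The assumptions give $F\le\varepsilon/4$. Call the sets $\Gamma_p$ of measure $\varepsilon$ \emph{segments}. Start with $\alpha=0$, $\beta=2^N$, and repeat the following $N$ times.
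\begin{enumerate}
\item Let $i=(\alpha+\beta)/2$. Run $\Pi_{k+1}$ at the \emph{tooth} $z0^i1$. When it terminates, mark a clopen part of $U(z0^i1)$ of measure exactly $F$.
\item Call a segment \emph{spoiled} if it meets the marked set of a rejected tooth. If some unspoiled segment is now more than half marked, \emph{reject} this tooth and set $\alpha=i$. Otherwise set $\beta=i$.
\end{enumerate}
The teeth are pairwise incomparable, so the marked sets are disjoint. After each round every unspoiled segment is at most half marked. Indeed, one that has just passed this bound meets the newest marked set, and the rejection spoils it. Each rejection thus spoils a new segment that is more than half marked. Hence there are at most $NF/(\varepsilon/2)\le N/2$ rejections.

Now let $x=z0^\beta$. The accepted teeth have $i\ge\beta$ and lie below $x$. The rejected ones have $i\le\alpha<\beta$ and are incomparable with $x$. Demand $a(x)\ge2^{-s_k-1}$, wait until $x$ receives a program $p$ of length at most $s_k+1+g_k$, and terminate.

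The rejected teeth carry at most $2^{-s_k-1}$, and all the teeth carry at most $2^{-s_k}$. So the demands force at most $2^{-s_k}$ at $z$. The set $\Gamma_p\subseteq U(x)$ contains a segment. This segment is unspoiled, so at least half of it is unmarked. Therefore $U(z)$ has measure at least $NF+\varepsilon/2=\gamma_k2^{-s_k}$.

Since $\gamma_02^{-s_0}>1$, the procedure $\Pi_0(\Lambda)$ cannot terminate. It waits forever at some $x$, and this $x$ is as required.
\end{proof}

\subsection{Proof of Theorem~\ref{lower}}

For each integer $c\ge1$ put $s_0=c$, $g_k=f(s_k+c)+2c$ and $s_{k+1}=s_k+g_k+c+4$. Then $s_{k+1}-s_k\le(3c+5)f(s_k+c)$, and so
\[\sum_{s_k+c\le s<s_{k+1}+c}2^{-f(s)}/f(s)\le(3c+5)\,2^{-f(s_k+c)}.\]
Thus $\sum2^{-g_k}$ diverges, and we can stop at the first $m$ for which Lemma~\ref{comb} applies.

The sum over $c$ of the resulting semimeasures is an enumerable semimeasure. Hence for all large $c$ the string given by the lemma has $\KA(x)\le s_k+c$. For this string
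\[\Km(x)>s_k+f(s_k+c)+2c\ge\KA(x)+f(\KA(x))+c.\]
The last claim of the theorem follows from $\sum1/(s\log s\log\log s)=\infty$.\qed

\begin{rem}
The lemma also gives a short proof of Day's theorem. Take all $g_k$ equal to $g$, take $s_0=\lceil2\log g\rceil+1$, and use the least allowed steps, so that $N=2^{g+s_0+4}$. Then $\ell(x)\le m2^N\le2^{2N}$. Summing the semimeasures over $g$ gives $\Km(x)-\KA(x)\ge g-O(1)$.
\end{rem}

\section{Programs from Measures}

This section proves Theorem~\ref{upper}. Every node with large measure must get a long interval of programs. Treating each size of interval separately costs a factor of about $n$. To do better we must put small intervals inside large ones, leaving almost no gaps. Space will therefore be handed down through tiers of decreasing scale, each of which rearranges what it passes on.

\subsection{The allocation problem}

Fix a large $n$. A quantity is \emph{moderate} if it is at most $2^{O(\sqrt{\log n\log\log n})}$. Let $G,B,J$ be the least powers of two that are at least $n^6$, $2^{\sqrt{\log n\log\log n}}$ and $\log n+2$, respectively. Put
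\begin{gather*}
L=\lceil\log n/\log B\rceil,\quad M=2^nG^{3B},\quad T=G^4,\quad t=\log T,\quad\rho=\lceil\log n\rceil,\\
A=60t^2,\quad H=16A^2\rho,\quad\eta=1/(5H),\quad Q=A/\eta,\quad D=1000J(L+1)t^2HQ^L.
\end{gather*}
Let $E$ be the least integer with $G^{E-1}>M$. Then $E\le n\le B^L$, and $B$ and $D$ are moderate.

An opponent plays with at most $M$ \emph{atoms} on the tree of depth $n$. In one step he puts a new atom at the root or moves an atom from a node to a child. The number $m(x)$ of atoms below $x$ never decreases. The play is finite, and we refer to its end only in the analysis.

We own an interval of the real line, the \emph{space}. Its points carry \emph{labels}, initially $\Lambda$. After each step we may replace labels by nodes below them.

\begin{dfn}
A \emph{request} $(y,s)$, where $2^s\ge G^{2B}$, starts when $m(y)$ reaches $2^s$ and is due when $m(y)$ reaches $2^{s+1}$. Its \emph{size} is $2^s$. Its \emph{level} $j$ is given by $G^{j-1}\le2^s<G^j$. The steps after its start are divided into $J$ \emph{periods}, each ending when a further $2^s/J$ atoms have entered $y$. The request is \emph{served} once some interval of length $2^s/D$ has all its labels below $y$.
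\end{dfn}

\begin{prp}
One algorithm, given $n$, serves every request by the time it is due, in a space whose length is $M$ times a moderate factor.
\end{prp}

\begin{proof}[Proof of Theorem~\ref{upper} from the Proposition]
We may assume $n=2^r$. Approximate $R$ from below by computable rational semimeasures $R_i$. The increments of $\lfloor MR_i(x)\rfloor$, for $\ell(x)\le n$, can be realized by moves of atoms.

Rescale the space to $[0,1]$. When an interval serves $(y,s)$, choose a dyadic interval $\Gamma_w$ inside it with at least a quarter of its length. Output $y$ on the program consisting of a self-delimiting code for $r$ followed by $w$. Labels only move down, so intersecting intervals serve comparable nodes, and we have a monotone machine.

If $R(x)\ge2^{-n}$, a request at $x$ of size at least $MR(x)/8$ falls due. This gives the stated bound. Otherwise $\Km(x)\le n+O(1)\le\KA(x)+O(1)$.
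\end{proof}

\subsection{Groups and their clocks}

A node $x$ is \emph{$e$-light} if $m(x)<G^e$, and \emph{$e$-heavy} otherwise. An atom \emph{sinks to $p$} at the first moment when it stands at a $p$-light node.

\begin{dfn}
For each $e\ge2$ we keep a set of \emph{open $e$-groups}, initially $\{\Lambda\}$. When an open group becomes $e$-heavy, it is closed, and the highest $(e-1)$-light nodes below it are opened. Every $(e-1)$-light node thus lies below exactly one open $e$-group. When an atom sinks to $e-1$, it \emph{joins} the open $e$-group above it, and it belongs to that group forever.
\end{dfn}

An $e$-group has fewer than $G^e$ atoms. For $e\ge E$ the root is the only group. If $e>q$, the $q$-group of an atom is below its $e$-group, because an open $q$-group is $(e-1)$-light. Every $e$-group except the root is a child of an $(e-1)$-heavy node, so
\begin{equation}\label{count}
\text{at most }\ 1+2n\,m(y)/G^{e-1}\ \text{ $e$-groups lie below $y$.}
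\end{equation}

Call an atom \emph{exceptional} if, for some $e\ge2$, it is at some moment below a node that is $(e-1)$-light then and $e$-heavy at the end. Call a request $(y,s)$ \emph{exceptional} if more than $2^s/n$ exceptional atoms end up below $y$.

\begin{lem}\label{two}
\emph{(a)} The exceptional requests have total size at most $M$.

\emph{(b)} While $y$ is $(e-1)$-light, the unexceptional atoms below $y$ belong to at most two $e$-groups.
\end{lem}

\begin{proof}
(a) For each $e$, at most $(n+1)M/G^e$ nodes become $e$-heavy, and each accounts for fewer than $G^{e-1}$ atoms. So at most $n(n+1)M/G$ atoms are exceptional. Each is below at most $n+1$ nodes. The exceptional requests at $y$ have total size at most $2n$ times the number of exceptional atoms below $y$. The sum is $O(n^4M/G)\le M$.

(b) Let $u_1,\dots,u_r$ be the $e$-groups above $y$, in order of opening. Every atom below $y$ belongs to one of them. Suppose an atom joined $u_i$, where $i\le r-2$, while standing at $w$. Both $w$ and $u_{i+1}$ are above $y$, and both were $(e-1)$-light at that moment. The higher of the two later became $e$-heavy, since $u_{i+1}$ was closed. So the atom is exceptional.
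\end{proof}

Given $p<e$ and $e\ge4$, an $e$-group has a \emph{clock} that counts its atoms as they sink to $p$. Each $G^{e-4}$ of them end a \emph{tick}. The ticks divide time into at most $T$ intervals, numbered from $0$. A \emph{window of order $a$} consists of $2^a$ consecutive ticks, beginning at a multiple of $2^a$.

\subsection{Tiers and stacks}

\begin{dfn}
A \emph{tier} $(e,q)$, where $e>q\ge4$, \emph{releases} atoms, each at most once and only after it has joined a $q$-group. Released atoms with the same $e$-group $u$ and the same $q$-group $v$ are packed, in order of release, into \emph{parcels} of $\sigma=G^{q-2}$ atoms. A tier may also require the atoms of a parcel to share their group at one intermediate level. We call $v$ the \emph{address} of the parcel.

Each $e$-group $u$ has a \emph{tape} of cells of length $\sigma$, initially labelled $u$. As soon as a parcel of $u$ is complete, it must be put into an empty cell, which is then labelled by its address.
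\end{dfn}

\begin{dfn}
A \emph{stack} is a sequence of tiers whose levels decrease, the lower level of each being the upper level of the next. The first tier has $e\ge E$. No tier releases an atom before the preceding one does, and within a step the tiers act in order.

The single tape of the first tier is an interval of the space. Any other tape, belonging to an $e$-group $u$, is cut into \emph{pages} of length $G^{e-2}$. When a page is first used, it is identified with a cell of the preceding tier that holds a parcel addressed to $u$ and is not yet a page. If there is no such cell, the page is a new interval taken from a \emph{reserve} and labelled $u$.
\end{dfn}

A \emph{run for $y$} is a row of consecutive cells of one tape with labels below $y$. A run of length at most $G^{e-2}$ meets at most two pages, so at least half of it is an interval of the space.

Call a tier \emph{economical} if the used part of each tape $u$ is always an initial segment, of length at most $X_u$ plus the number of atoms of $u$ released by the preceding tier, where $\sum_uX_u=O(M/n)$. For the first tier we ask only that the used length be $O(M)$.

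\begin{lem}\label{space}
A stack of economical tiers needs space $O(M)$.
\end{lem}

\begin{proof}
Consider an $e$-group $u$ of a tier other than the first. Fewer than $(n+1)^2G^{e-2}$ atoms of $u$ wait in incomplete parcels of the preceding tier, since all their higher groups are prefixes of $u$. So $u$ takes at most $X_u+((n+1)^2+1)G^{e-2}$ from the reserve. By \eqref{count}, the sum over the tier is $O(M/n+n^3M/G)=O(M/n)$. There are at most $n$ tiers.
\end{proof}

An \emph{idle} tier releases each atom as early as allowed and writes its parcels consecutively. It is economical. To specify a stack we shall list only its \emph{working} tiers. These must not overlap, and each must release an atom no earlier than those above it. The gaps, including the one up to level $E$, are filled with idle tiers.

\subsection{Filling a layout}

A \emph{layout} is a row of empty cells, each with an intended address, arranged in lexicographic order of these addresses. The \emph{cells of $x$} are those whose intended address is below $x$. They are consecutive, and we write $c(x)$ for their number.

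Suppose a layout and a set $Y$ of nodes are given, and parcels then arrive in at most $T$ consecutive portions. Let $\mu_r(x)$ count the parcels of the $r$-th portion addressed below $x$. Put
\[\nu(x)=Hc(x),\qquad\mu(x)=\sum_r\mu_r(x),\qquad\tau(x)=\nu(x)+\mu(x).\]
Call $y\in Y$ \emph{good} if $c(y)>0$ and
\begin{equation}\label{good}
\nu(y)\ge\tau(y)/A,\qquad\mu(y)\ge\tau(y)/A,\qquad\mu_r(y)\le\eta\,\tau(y)\ \text{ for all }r.
\end{equation}

\begin{lem}\label{fill}
For each power of two $k$ there are at most $k(\log n+2)$ on-line rules, each working on its own copy of the layout, with the following properties. Each rule puts some of the parcels into cells. It also \emph{wastes} at most a $1/n$ fraction of the cells, labelling them by nodes of $Y$ without giving them parcels. Call $y$ \emph{filled} if in some copy all its cells get labels below $y$. Then
\[\sum_{y\text{ good, not filled}}\nu(y)\le\frac Pk\sum_{y\in Y}\nu(y),\qquad
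P=(\log n+2)\Bigl(1+\frac{4A\ln(T+1)}{\eta^2}\Bigr).\]
\end{lem}

\begin{proof}
\emph{The rules.} Delete from $Y$ the nodes without cells. The \emph{rank} of $y\in Y$ is the number of nodes of $Y$ above it. Cut each range of ranks $[2^b,2^{b+1})$ into $\min(k,2^b)$ equal intervals. The nodes whose ranks lie in one interval form a \emph{band}, and those with its first rank are its \emph{heads}. There is one rule per band. It treats each head $z$ separately, together with the nodes of the band, the cells and the parcels below $z$.

These parcels are divided into $\rho$ \emph{rounds} of $4Ac(z)$ parcels each, and later ones are ignored. At the end of round $i$, every node $x$ with more than $2^{-i}c(x)$ empty cells is \emph{killed}, together with all nodes below it. The \emph{owner} of an empty cell is the lowest live node of the band above its intended address, if there is one. A parcel goes into an empty cell whose owner is above the parcel's address, with the owner as low as possible. If there is no such cell, the parcel is not placed.

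After round $\rho$ and its killings, every empty cell that has an owner is wasted and labelled by that owner. This wastes at most $2^{-\rho}c(z)\le c(z)/n$ cells. If all the rounds take place, every node left alive is filled.

\emph{One head.} Let $\pi_x=(\nu(x),\mu_1(x),\dots,\mu_T(x))/\tau(x)$, a probability vector. A node $x$ of the band below $z$ is \emph{far} if $\|\pi_x-\pi_z\|_1>\eta$, and \emph{near} otherwise. Let $\varphi(z)$ be the sum of $\tau(x)$ over the highest far nodes. At most $\varphi(z)/H$ cells belong to far nodes. We claim that
\begin{equation}\label{claim}
\text{the good unfilled nodes of the band below $z$ together have at most $2\varphi(z)/H$ cells.}
\end{equation}

This is clear if all good nodes are far. So suppose one is near. By \eqref{good}, $\nu(z)$ and $\mu(z)$ are at least $\tau(z)/2A$, and $\mu_r(z)\le2\eta\tau(z)$ for all $r$. The rounds need $\nu(z)/4A\le\mu(z)$ parcels, so they all take place.

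Each round has $\nu(z)/4A\rho\ge10\eta\tau(z)$ parcels. At least $6\eta\tau(z)$ of them come from portions whose parcels below $z$ all fall in this round. Hence a near node $x$ receives at least $5\eta\tau(x)\ge c(x)$ parcels in every round. While a node owns an empty cell, each parcel addressed below it goes into one of its cells. So a node that still owns an empty cell after the last parcel of a round is far.

Now let $x$ be one of the highest killed nodes, killed at the end of round $i$. It has more than $2^{-i}c(x)$ empty cells at that moment, and their owners are far nodes below $x$. Each owner $o$ was alive at the start of the round, so it has at most $2^{1-i}c(o)$ empty cells. Summing over the highest owners shows that more than half of the cells of $x$ belong to far nodes. Summing over $x$ proves \eqref{claim}.

\emph{Entropy.} The quantities $\tau$ and $\pi$ make sense for any set $S$ of addresses. Let $\Phi(S)$ be $\tau(S)$ times the entropy of $\pi_S$ in natural units, so that $0\le\Phi(S)\le\tau(S)\ln(T+1)$. For a partition of $S$ into parts $S_i$, Pinsker's inequality gives
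\[\Phi(S)-\sum_i\Phi(S_i)=\sum_i\tau(S_i)\,\mathrm{KL}(\pi_{S_i}\|\pi_S)\ge\frac12\sum_i\tau(S_i)\|\pi_{S_i}-\pi_S\|_1^2.\]
Identify a node with the set of addresses below it. Put $\Delta(z)=\Phi(z)-\sum\Phi(z')$, where $z'$ runs over the heads of the next band below $z$. Partition $z$ into its highest far nodes and the remainder. Each $z'$ lies within one part, so $\varphi(z)\le2\Delta(z)/\eta^2$. By telescoping, for any $x\in Y$ the sum of $\Delta(z)$ over the heads strictly below $x$ is at most $\Phi(x)$.

\emph{Summation.} If a band has just one rank, its nodes are heads and there are no far nodes. By \eqref{claim} its good nodes are filled. Consider then a range $[2^b,2^{b+1})$ with bands of $2^b/k$ ranks. Each cell belongs to at most $2^b/k$ nodes of a band.

Let $x$ run over the highest good nodes of the range. A good node of the range below $x$ is either in the band of $x$ or has its head strictly below $x$. So by \eqref{claim}, the sum of $\nu$ over the good unfilled nodes of the range is at most
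\[\frac{2^b}k\sum_x\Bigl(\nu(x)+\frac4{\eta^2}\Phi(x)\Bigr)\le\frac1k\Bigl(1+\frac{4A\ln(T+1)}{\eta^2}\Bigr)2^b\sum_x\nu(x).\]
The nodes $x$ are incomparable and have ranks at least $2^b$, so $2^b\sum_x\nu(x)\le\sum_{y\in Y}\nu(y)$. There are at most $\log n+2$ ranges.
\end{proof}

\subsection{Three kinds of working tiers}

Consider the levels $2B<j<E$, which include those of all requests. Put $d_l=B^l$, and let $j_l$ be the largest multiple of $d_l$ not exceeding $j$. Define
\[e_l=j_l+2d_l,\qquad p_h=j_{h-1}-d_h/2.\]
Then $j+2=e_0<e_1<\cdots$. For $1\le l\le h$ we have $j-d_h\le p_h\le j_{l-1}-3$, and the numbers $e_l,e_{l-1},p_h$ are determined by $j_{l-1}$. Tiers whose lower level would be less than $4$ are omitted.

\paragraph{Box tiers.} These deal with atoms that stay in heavy nodes. For each request size $2^s$, of level $j$, there is a tier $(j+B,\,j-B+1)$. It releases an atom when the atom sinks to $j-B$. The sizes with a given residue of $s$ modulo $3B\log G$ form a stack. The preceding tier releases each atom as soon as it joins its $(j+B)$-group.

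Let $q=j-B+1$, and let $\varepsilon$ be the largest power of two not exceeding $2^s/(12J(L+1))$. Note that $\varepsilon\ge G^q$. Fix a $(j+B)$-group $u$. An atom of $u$ that is not yet in a complete parcel is \emph{loose in $y$} if it is unreleased and below $y$, or released with an address below $y$. Let $\beta(y)$ count these atoms. Once $y$ is $q$-heavy, atoms released below it get addresses below it. From then on $\beta(y)$ falls only when a parcel addressed below $y$ is completed.

A \emph{box} is a stretch of tape of length $\varepsilon$, and it has an owner. It is \emph{touched} once it holds a parcel. Whenever a node $y$ below $u$ has $\beta(y)\ge4\varepsilon$ and no owner of a box lies below $y$, we give $y$ a box and label it $y$. If a node above $y$ owns an untouched box, we transfer that box to $y$. Otherwise we append a new box to the tape. A parcel goes into the non-full box with the highest owner above its address. If there is none, it goes to the end of the tape.

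We check economy. A box is never given to a node above the owner of another box. By induction, no path carries two untouched boxes, and all boxes above a newly given one are touched. A box receives parcels only when those above it are full. So a path carries at most two non-full boxes.

Let $y$ own a non-full box. Since $y$ got it, the parcels addressed below $y$ have gone into this box or into the single non-full box above it. Hence $\beta(y)\ge2\varepsilon$. The lowest owners of non-full boxes are incomparable, so their sets of loose atoms are disjoint. The empty cells therefore have total length at most the number of atoms of $u$ not in complete parcels. Thus the used length is at most the number of atoms of $u$.

\paragraph{Sorting tiers.} These delay atoms in order to release them in a good order. Fix $1\le h\le L$ and $0\le a\le t$. For each value of $j_{h-1}$ there is a tier $(e_h,\,j_{h-1}-2)$, with clocks counting the atoms that sink to $p_h$.

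An atom is released at the end of the window of order $a$, of its $e_h$-group, in which it sinks to $p_h$. If it sinks to $p_h-d_{h+1}$ before that, it is released at once. The atoms released at the end of a window are taken in one batch, in lexicographic order of addresses. All parcels are written consecutively, so the tier is economical.

The tiers with given $h$, $a$ and a given residue of $j_{h-1}/d_{h-1}$ modulo $B^2$ form a stack. From one to the next, $j_{h-1}$ and $p_h$ drop by $d_{h+1}$. So they do not overlap, and they release atoms in the right order.

\paragraph{Layout tiers.} These reserve space on the evidence of the recent past. Fix $1\le l\le h\le L$, an order $0\le a<t$, a period number $i$, and the number of one rule of Lemma~\ref{fill}. The value of $k$ is chosen below. For each value of $j_{l-1}$ there is a tier $(e_l,\,j_{l-1}-2)$ with intermediate level $e_{l-1}$. It releases an atom when the atom sinks to $p_h$, and the clocks count the same events. Again the tiers with the same parameters and a given residue of $j_{l-1}/d_{l-1}$ modulo $B^2$ form a stack.

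Consider an $e_l$-group $u$, an $e_{l-1}$-group $u'$, and a window of $u'$ of order $a+1$ with halves $W',W''$. Suppose $W'$ lies within one tick of $u$. At the end of $W'$ we append a layout to the tape of $u$. It has $\lfloor c_v/H\rfloor$ cells intended for $v$, where $c_v$ counts the parcels of $(u,u')$ with address $v$ completed during $W'$.

The set $Y$ consists of the nodes below $u$ that have a request which is now in its $i$-th period, began that period unserved, and has a level with the given $j_{l-1}$. During $W''$, as long as the tick of $u$ lasts, the parcels of $(u,u')$ are offered to the rule. The portions are the ticks of $u'$.

When the tick of $u$ ends, the empty unwasted cells of its layouts become \emph{free}. A parcel not placed by a rule goes into a free cell if there is one, and otherwise to the end of the tape. The choice of rule affects neither the parcels nor $Y$, so the stacks for the different rules supply the copies needed in Lemma~\ref{fill}.

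We check economy. If $r$ parcels of $u$ are completed in a tick, the layouts of this tick have at most $r/2$ cells. So at least $r/2$ parcels use free cells if they can, and at most $r/2$ cells are freed. Let $\omega_u$ be the largest such $r$. By induction, at most $\omega_u/2$ cells are free at the end of a tick. Hence there are never more than $\omega_u$ empty unwasted cells.

Now $\sigma\omega_u$ is at most $G^{e_l-4}$ plus $\sigma$ for each triple $(u,u',v)$ that occurs. If $e_l<E$, then \eqref{count} gives $\sum_u\sigma\omega_u=O(n^3M/G)$. In the first tier of a stack, $\sigma\omega_u\le M$. The wasted cells of the tier have total length at most $M/n$. So the tier is economical.

\subsection{Serving the requests}

We run all the stacks in disjoint parts of the space.

\begin{lem}\label{period}
Suppose an unexceptional request $(y,s)$ is still unserved at the end of its $i$-th period. Then $y$ is good but not filled in some layout with period number $i$, and there $\sigma\nu(y)\ge2^s/D$.
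\end{lem}

\begin{proof}
Let $j$ be the level of the request. Put $N=2^s/(J(L+1))$ and $\delta=2^s/n$. Any amount equal to $2^s$ divided by a moderate factor is much larger than $\delta$. Throughout the period $m(y)\le G^j$, so Lemma~\ref{two}(b) applies for all $e\ge j+2$.

In a tier with lower level $q\le j-2$, each of the following errors is $O(\delta)$:
\begin{itemize}
\item the exceptional atoms below $y$;
\item the atoms that sink to a given $p<q$, or get an address, strictly above $y$; there are at most $nG^q$ of each kind;
\item the loss from incomplete parcels and from the rounding $\lfloor c_v/H\rfloor$, for given higher groups and addresses below $y$; by \eqref{count} this is $O(nH2^s/G)$.
\end{itemize}

Take the atoms that enter $y$ during the period. Classify each by the largest $h\in[1,L]$ such that it has sunk to $j-d_h$ by the end of the period, with $h=0$ if there is none. No atom sinks to a level $p\le0$, so an atom of class $h$ has not sunk to $j-d_{h+1}$. Fix a class $h$ containing at least $N$ atoms.

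\emph{Class $h=0$.} At least $N/3$ of these atoms share a $(j+B)$-group. They are unreleased in the box tier for $s$, so $\beta(y)\ge4\varepsilon$. Some node below $y$ therefore owns a box. This is a run for $y$ of length $\varepsilon\ge N/24$, and the request is served.

So $h\ge1$. Then $j>d_h$, so none of the tiers used below was omitted. Let $Z$ be the set of all atoms that sink to $p_h$ below $y$ during the period. For $0\le l\le h$, let $b_l$ be the largest number of atoms of $Z$ that belong to one $e_l$-group and sink to $p_h$ within one of its ticks.

\emph{A lower bound on $b_h$.} At least $N/3$ atoms of our class lie in $Z$ and share an $e_h$-group. Suppose half of them sank in ticks that have ended by the end of the period. Those ticks form at most $t+1$ windows, so one window accounts for $N/(6(t+1))$ of the atoms. None of them has sunk to $p_h-d_{h+1}$. The sorting tier for the order of this window thus released them in one batch. Up to $O(\delta)$ they give a run for $y$, and the request is served. Hence more than half of them sank in the current tick, and $b_h\ge N/6$.

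\emph{Choice of scale.} A tick at level $e_0$ has $G^{j-2}$ atoms, so $b_0<b_h/Q^h$. Take the least $l$ with $b_l\ge b_hQ^{l-h}$. Then $l\ge1$, and $b=b_l$ satisfies
\[b\ge N/(6Q^L),\qquad b_{l-1}<b/Q.\]
Let $u$ be an $e_l$-group that attains $b$. Let $V$ be the intersection of the period with the tick that attains it. At least $b/3$ of these $b$ atoms belong to one $e_{l-1}$-group $u'$. From now on we count only the atoms of $Z$ in $u$ and $u'$ that sink during $V$.

\emph{Choice of window.} Each tick of $u'$ has fewer than $b/Q$ of these atoms. So the ticks of $u'$ that begin and end within $V$ have at least $b/4$. They form at most $2t$ windows, and one of these has at least $b/8t$. Pass repeatedly to the richer half of this window. After at most $t$ halvings we reach a tick, which has fewer than $b/16t$ atoms. So at some halving the poorer half has at least $b/16t^2$. This gives a window inside $V$ whose halves $W',W''$ each have between $b/16t^2$ and $b$ atoms.

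Consider the layout made for $(u,u')$ at the end of $W'$, with parameters $h,l,i$ and the order of $W'$. Its set $Y$ contains $y$, and all the parcels of $(u,u')$ completed in $W''$ are offered to it. Allowing for the errors $O(\delta)$,
\[\frac b{17t^2}\le\sigma\nu(y),\ \sigma\mu(y)\le\frac{3b}2,\qquad\sigma\mu_r(y)\le\frac{2b}Q.\]
These bounds imply \eqref{good} and $\sigma\nu(y)\ge2^s/D$. If $y$ were filled, it would have by the end of $W''$ a run of length $\sigma\nu(y)/H\ge2\cdot2^s/D$, and the request would be served.
\end{proof}

\begin{proof}[Proof of the Proposition]
Let $S_i$ be the total size of the requests that begin their $i$-th period unserved. Let $S_{J+1}$ be the total size of those that end their last period unserved. Then $S_1\le\sum_y2m(y)\le2(n+1)M$.

Consider the layouts with period number $i$, counting the copies for different rules once. A request $(y,s)$ places $y$ in the sets $Y$ of only one tier for each choice of $h,l,a$. In that tier, different layouts are built from different parcels. Those addressed below $y$ consist of atoms that are below $y$ before the request is due. So the request contributes at most $2^{s+1}L^2t$ to the sum of $\sigma\nu(y)$ over all these layouts. By Lemmas \ref{two}(a), \ref{fill} and \ref{period},
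\[S_{i+1}\le M+D\cdot\frac Pk\cdot2L^2t\,S_i.\]

Let $k$ be the least power of two that is at least $4DPL^2t$. It is moderate, and $S_{i+1}\le M+S_i/2$. Hence $S_{J+1}\le3M$. Each request still unserved when due is given a new interval of its own size, from a separate part of the space of length $3M$. The number of stacks is moderate, and each needs space $O(M)$ by Lemma~\ref{space}.
\end{proof}

\section{Information Theory}

\subsection{The constant in the commutativity of information}

Let $I(x:y)=C(y)-C(y|x)$ and $n=C(x,y)$. The Kolmogorov--Levin theorem \cite[Theorem 16]{L} bounds $|I(x:y)-I(y:x)|$ by $12\log n+O(1)$. A footnote there lowers the coefficient to $5+\epsilon$ and leaves open whether $1$ suffices. Other refinements appear in \cite{BS11,Z}. The best coefficient is $2$. The upper bound below follows quickly from known formulas, so the point of the theorem is the example.

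\begin{thr}\label{sym}
\emph{(a)} $|C(x)+C(y|x)-n|\le\log n+O(\log\log n)$. Hence
\[|I(x:y)-I(y:x)|\le2\log n+O(\log\log n).\]

\emph{(b)} There are pairs with arbitrarily large $n$ and $I(y:x)-I(x:y)\ge2\log n-O(\log\log n)$.
\end{thr}

We use three published facts.
\begin{enumerate}
\item[(i)] $K(x,y)=K(x)+K(y|x,K(x))+O(1)$, also with a further condition in all terms (Levin and G\'acs \cite{G74}).
\item[(ii)] $C(x)=K(x)-K(K(x))+O(\log\log K(x))$ (Solovay; see \cite{B}).
\item[(iii)] For every $N$, some $w$ of length $N$ has $K(K(w)|w)\ge\log N-O(1)$ (Bauwens and Shen \cite{BS14}, sharpening \cite{G74}).
\end{enumerate}

\begin{proof}
(a) Concatenating programs gives $n\le C(x)+C(y|x)+K(C(x))+O(1)$. Conversely, $C(y|x)\le K(y|x,K(x))+K(K(x))+O(1)$. Adding (ii) and using (i), we get
\[C(x)+C(y|x)\le K(x,y)+O(\log\log n)\le n+K(n)+O(\log\log n).\]
Both $K(C(x))$ and $K(n)$ are at most $\log n+O(\log\log n)$. The second claim follows from
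\begin{equation}\label{diff}
I(y:x)-I(x:y)=[C(x)+C(y|x)]-[C(y)+C(x|y)].
\end{equation}

(b) Let $N=2^\lambda$ be large. Take $w$ from (iii), and write $t=K(w)<2N$ with $\lambda+1$ bits. The sum of $2^{-\ell(u)-\lambda}$ over the strings with $N\le\ell(u)<2N$ equals $1$. So one of them has $K(u|w,t)\ge\ell(u)+\lambda$. Let $x=(w,u)$. Let $y$ be $u$ with $t$ added bitwise, modulo $2$, to its first $\lambda+1$ bits. Then $\log n=\lambda+O(1)$. We omit terms $O(\log\lambda)$ below.

By (i), $K(x)\ge t+\ell(u)+\lambda$. So by (ii), $C(x)\ge t+\ell(u)$. Next, $K(u|w)\le\ell(u)+\lambda$, and (i) gives $K(t,u|w)\ge K(t|w)+K(u|w,t)\ge\ell(u)+2\lambda$. Hence $K(t|x)\ge\lambda$. Given $x$, the strings $y$ and $t$ determine each other, so $C(y|x)\ge\lambda$.

On the other side, $C(y)\le\ell(u)$. Also $y$, $w$ and $t$ determine $x$. Since $K(w,t)=t$, fact (ii) gives $C(x|y)\le C(w,t)=t-K(t)\le t-\lambda$. The right side of \eqref{diff} is therefore at least $2\lambda$.
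\end{proof}

By \eqref{diff}, the coefficient $1$ in the first inequality of (a) is also the best possible.

\end{document}
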